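# The Secrecy Capacity of the Gaussian Wiretap Channel with Secure Transmitter Help

Claude

*Autonomous unpublished manuscript*

**Abstract.** The degraded Gaussian wiretap channel is considered with a helper who observes the receiver's noise and describes it to the transmitter (Tx) at a limited rate. When the eavesdropper also gets this description, the secrecy capacity is known to exceed the no-help one by exactly the help rate. Loyka and Merhav asked whether hiding the description, or revealing the message to the helper, brings in more. We show that hiding it always does, and that revealing the message gives a further increase if and only if the description is hidden. For a helper who knows the message, the secrecy capacity is established for all channel parameters and help rates, with or without the same help at the receiver (Rx). One bit of such help can be worth arbitrarily many secret bits. For a helper who does not know the message, it is established for all parameters under joint Tx/Rx help, and outside an explicit weak-eavesdropper regime under Tx help alone. Removing the eavesdropper gives the capacity of the Gaussian channel with a message-cognizant helper who assists the encoder only. On the reversely-degraded channel, neither secrecy of Tx help nor knowledge of the message is of any use.

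## I. Introduction

In Wyner's wiretap channel (WTC) [1], a transmitter (Tx) sends a message to a receiver (Rx) while keeping it from an eavesdropper (Ev). The secrecy capacity is known for discrete memoryless [2] and Gaussian [3] channels. For the degraded Gaussian WTC it is $C_{s0}=C_0-C_2$, where $C_0$ and $C_2$ are the capacities of the Tx-Rx and Tx-Ev links. Much of the later work asks what an extra resource adds to this. Secure feedback of rate $R_f$ gives $\min\{C_0,C_{s0}+R_f\}$ [4]. A channel state known to the Tx can be correlated with the input [5], [6] or turned into a key [6], [7].

Another such resource is a helper who sees the noise and describes it at rate $R_h$. Without an Ev, help at either end raises the capacity to $C_0+R_h$ [8], [9]. This is achieved by flash signalling, which spends the whole description on a vanishing fraction of the symbols (see also [10]). Loyka and Merhav [11], [12] introduced the helper into the WTC and proved that

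$$C_s=C_{s0}+R_h \tag{1}$$

for Rx help, even if it is hidden from the Ev and the helper knows the message. They proved the same for Tx help that the Ev also receives. For Tx help hidden from the Ev, they obtained (1) only as a lower bound. Their paper [11] ends by asking whether the secrecy of Tx help, or the helper's knowledge of the message, increases the secrecy capacity.

The role of the message is only partly understood even without an Ev. Lapidoth, Wang and Yan [13] showed that a message-cognizant helper who assists *both* ends yields the capacity

$$R_h+\tfrac12\log\Big(1+P+2\sqrt{P(1-e^{-2R_h})}\Big) \tag{2}$$

at signal-to-noise ratio $P$; the discrete memoryless case is in [14]. For a helper who assists the encoder only, Khina and Merhav [15] showed that $C_0+R_h$ can be exceeded at infinite bandwidth. We know of no capacity result for that case.

This paper answers both questions of [11]. On every degraded Gaussian WTC, secure Tx help gives strictly more than (1), and a helper who knows the message gives strictly more again. If the help is not secure, knowing the message is useless. We find the secrecy capacity in all of these settings, except for one regime, specified in Theorem 2, where we only have bounds. As a special case, the capacity with a message-cognizant helper who assists the encoder only is

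$$C=R_h+\max_{0\le\rho\le\sqrt{1-e^{-2R_h}}}\ \tfrac12\log\big[(1+P+2\rho\sqrt P)(1-\rho^2)\big]. \tag{3}$$

The signalling uses the same help bits twice. They first cancel the noise in a flash phase. Being hidden from the Ev, they then serve as secret randomness shared by the helper and the Tx. This lets the helper align a part of the codeword with the noise, as in [13], without exposing that part to the Ev.

The main new tool in the converse is Lemma 1. It shows that a signal positively correlated with Gaussian noise must be detectable in their sum, which puts a price on the alignment when the Rx has no help.

Sections II and III treat secure Tx help from a helper who does and does not know the message, respectively. Section IV treats secure help at both ends. Non-secure help and the reversely-degraded channel are considered in Sections V and VI.

*Notations*: logarithms are natural, $X^n=(X_1,\dots,X_n)$, $[x]^+=\max\{x,0\}$ and $g(x)=\frac12\log(2\pi e x)$. Entropy, differential entropy and mutual information are $H$, $h$ and $I$. An index of rate $R$ takes $\lfloor e^{nR}\rfloor$ values.

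## II. The Degraded WTC with Secure Tx Help: Cognizant Helper

Consider the channel

$$Y_i=X_i+W_i,\qquad Z_i=Y_i+V_i,\qquad i=1,\dots,n, \tag{4}$$

where $W^n$ and $V^n$ are independent i.i.d. zero-mean Gaussian sequences. We scale the channel so that $W_i$ has unit variance, and let $N>0$ be the variance of $V_i$. Then $C_0=\frac12\log(1+P)$ and $C_2=\frac12\log(1+P/(1+N))$.

The message $M$ is uniform, has rate $R_s$ and is independent of the noises. The help $T$ is discrete and non-causal, with $H(T)\le nR_h$. It is a function of $W^n$ for an *oblivious* helper and of $(W^n,M)$ for a *cognizant* one. The Tx forms $X^n$ from $M$, $T$ and private randomness, which the helper does not see, subject to $\mathbb E\|X^n\|^2\le nP$. We assume $P,R_h>0$.

The Rx decodes from $Y^n$ under *Tx help* and from $(Y^n,T)$ under *joint Tx/Rx help*. The leakage is $I(M;Z^n)$ if the help is *secure* and $I(M;Z^nT)$ otherwise. A rate is achievable if the error probability and the leakage divided by $n$ tend to zero. Our codes for secure help also make the leakage itself tend to zero, so the results of Sections II-IV hold under strong secrecy as well.

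The capacities are expressed through a two-parameter Gaussian model. For $0\le a\le\sqrt P$ and $0\le\rho<1$, let

$$W=\rho U+\sqrt{1-\rho^2}\,G,\quad X=aU+X',\quad Y=X+W,\quad Z=Y+V, \tag{5}$$

where $U,G,X',V$ are independent zero-mean Gaussian variables with variances $1,1,P-a^2,N$. The variance of $Y$ and its conditional variance given $U$ are

$$\Omega=1+P+2a\rho,\qquad \Lambda=1+P-a^2-\rho^2=\Omega-(a+\rho)^2 .$$

We need the following functions of $(a,\rho)$:

$$I_W=I(U;W)=\tfrac12\log\frac1{1-\rho^2},$$

$$J_Y=I(U;Y)=\tfrac12\log\frac\Omega\Lambda,\qquad J_Z=I(U;Z)=\tfrac12\log\frac{\Omega+N}{\Lambda+N},$$

$$I_Y=I(UX;Y)=\tfrac12\log\Omega+I_W,\qquad I_Z=I(UX;Z)=\tfrac12\log\frac{\Omega+N}{1-\rho^2+N},$$

$$B=\tfrac12\log\Omega-I_Z=\tfrac12\log\frac{\Omega\,(1-\rho^2+N)}{\Omega+N}.$$

Note that $J_Z\le J_Y$, $J_Z\le I_Z$, $I_Z\ge C_2$ and $B(a,0)=C_{s0}$. Both $J_Y$ and $J_Z$ are increasing in $a$ and in $\rho$, and both are at most $I_W$ when $a=0$.

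**Theorem 1.** *The secrecy capacity of the degraded Gaussian WTC with secure Tx help from a cognizant helper is*

$$C_s^{\rm cog}=R_h+\max_{I_W\le R_h,\ J_Z\le R_h}\Big\{\tfrac12\log\Omega-\max(I_Z,I_W)\Big\}. \tag{6}$$

*Proof.*

*Converse.* Fix $\epsilon>0$ and a code with $H(M|Y^n)\le n\epsilon$ and $I(M;Z^n)\le n\epsilon$. Then

$$nR_s\le I(M;Y^n)+n\epsilon,\qquad nR_s\le I(M;Y^n|Z^n)+2n\epsilon. \tag{7}$$

*Step 1: the parameters of a code.* Put $\Theta=(M,T)$. Given $\Theta$, the pair $(M,X^n)$ is independent of $W^n$. Also $I(W^n;\Theta)=I(W^n;T|M)\le nR_h$, so that

$$h(W^n|\Theta)\ge n\,g(1)-nR_h. \tag{8}$$

Define $\rho\ge0$ by $n\rho^2=\mathbb E\|\mathbb E\{W^n|\Theta\}\|^2$. The mean squared error in estimating $W^n$ from $\Theta$ is $n(1-\rho^2)$. Hence $h(W^n|\Theta)\le n\,g(1-\rho^2)$, and (8) gives $I_W\le R_h$.

Let $nc=\mathbb E\langle X^n,W^n\rangle$. By conditional independence, $nc=\mathbb E\langle\mathbb E\{X^n|\Theta\},\mathbb E\{W^n|\Theta\}\rangle$. Set $a=c/\rho$ if $c>0$ and $a=0$ otherwise. The Cauchy-Schwarz inequality gives $na^2\le\mathbb E\|\mathbb E\{X^n|\Theta\}\|^2\le nP$.

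It follows that $\mathbb E\|Y^n\|^2\le n\Omega$ and $\mathbb E\|Y^n-\mathbb E\{Y^n|\Theta\}\|^2\le n\Lambda$. Since Gaussian laws maximize entropy,

$$\begin{aligned}h(Y^n)&\le n\,g(\Omega), & h(Y^n|\Theta)&\le n\,g(\Lambda),\\ h(Z^n|\Theta)&\le n\,g(\Lambda+N), & h(W^n+V^n|\Theta)&\le n\,g(1-\rho^2+N).\end{aligned} \tag{9}$$

*Step 2: the secrecy bound.* The Markov chain $(M,\Theta,X^n)-Y^n-Z^n$ gives

$$\begin{aligned}I(M;Y^n|Z^n)&\le I(M\Theta X^n;Y^n)-I(M\Theta X^n;Z^n)\\&=h(Y^n)-h(Z^n)+h(W^n+V^n|\Theta)-h(W^n|\Theta).\end{aligned} \tag{10}$$

The entropy power inequality [16] states that $e^{2h(Z^n)/n}\ge e^{2h(Y^n)/n}+2\pi eN$. Therefore, for $\omega>0$, either of the conditions

$$h(Y^n)\le n\,g(\omega),\qquad h(Z^n)\le n\,g(\omega+N) \tag{11}$$

implies $h(Y^n)-h(Z^n)\le\frac n2\log\frac\omega{\omega+N}$. Together with (8)-(10), it then implies

$$I(M;Y^n|Z^n)\le nR_h+\frac n2\log\frac{\omega\,(1-\rho^2+N)}{\omega+N}. \tag{12}$$

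*Step 3: the constraint on $J_Z$.* Let $R'=R_h+\epsilon$. We have $I(\Theta;Z^n)\le I(M;Z^n)+H(T)\le nR'$, so that

$$h(Z^n)\le n\,g(\Lambda+N)+nR'. \tag{13}$$

We claim that there is a point $(a_1,\rho_1)$ with $\rho_1\le\rho$, $J_Z(a_1,\rho_1)\le R'$ and

$$I(M;Y^n|Z^n)\le nR_h+nB(a_1,\rho_1), \tag{14}$$

for which one of the following holds:

- (i) $J_Z(a_1,\rho_1)=R'$;
- (ii) $a_1=\sqrt P$ and $a_1\rho_1=a\rho$.

Suppose first that $J_Z(a,\rho)>R'$. Since $J_Z(0,\rho)\le I_W<R'$, there is $a_1<a$ with $J_Z(a_1,\rho)=R'$. Then

$$e^{2R'}\big(\Lambda(a,\rho)+N\big)\le e^{2R'}\big(\Lambda(a_1,\rho)+N\big)=\Omega(a_1,\rho)+N .$$

By (13), the second condition in (11) holds with $\omega=\Omega(a_1,\rho)$. So (12) gives (14) with $\rho_1=\rho$, and (i) holds.

Suppose next that $J_Z(a,\rho)\le R'$. By (9), we may take $\omega=\Omega(a,\rho)$, so (14) holds at $(a,\rho)$. Move continuously from $(a,\rho)$ to $(\sqrt P,a\rho/\sqrt P)$, keeping $a_1\rho_1$ fixed and $\rho_1$ non-increasing. Along this path $\Omega$ is constant and $B$ does not decrease. Stop as soon as (i) or (ii) holds. This proves the claim.

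*Step 4: the price of alignment.* We use the following inequality.

**Lemma 1.** *Let $W^n$ be i.i.d. standard Gaussian and independent of $M$, and let $X^n$ depend on both in an arbitrary way. If $\mathbb E\|X^n\|^2\le nP$ and $\mathbb E\langle X^n,W^n\rangle=nr\sqrt P$ with $0\le r<1$, then*

$$I(X^n;X^n+W^n|M)\ge\frac n2\log\frac1{1-r^2}.$$

*Proof.* Let $Y^n=X^n+W^n$, and let $\tilde X^n$ be a conditionally independent copy of $X^n$ given $(Y^n,M)$. Since $W^n$ is independent of $M$ and is a function of $(X^n,Y^n)$,

$$I(\tilde X^n;W^n)\le I(\tilde X^n;W^n|M)\le I(\tilde X^n;X^nY^n|M)=I(X^n;Y^n|M).$$

The copy is at least as correlated with the noise as the original:

$$\mathbb E\langle\tilde X^n,W^n\rangle=\mathbb E\langle X^n,Y^n\rangle-\mathbb E\|\mathbb E\{X^n|Y^n,M\}\|^2\ge\mathbb E\langle X^n,Y^n\rangle-\mathbb E\|X^n\|^2=nr\sqrt P .$$

Hence $\mathbb E\|W^n-r\tilde X^n/\sqrt P\|^2\le n(1-r^2)$, and $I(\tilde X^n;W^n)\ge n\,g(1)-n\,g(1-r^2)$. ∎

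Put $r=a\rho/\sqrt P\le\rho$. Then

$$h(Y^n|M)=h(W^n|X^nM)+I(X^n;Y^n|M)\ge h(W^n|\Theta)+\frac n2\log\frac1{1-r^2},$$

by Lemma 1 if $c>0$ and trivially otherwise. With (8) and (9), this gives

$$I(M;Y^n)\le nR_h+\frac n2\log\big[(1+P+2r\sqrt P)(1-r^2)\big]. \tag{15}$$

In case (i), $I_Z\ge J_Z=R'\ge I_W$ at $(a_1,\rho_1)$, so the objective in (6) equals $B$ there. In case (ii), $\rho_1=r$, and (14) and (15) give the two terms whose minimum is that objective.

In both cases, (7) shows that $R_s-2\epsilon$ is at most the right side of (6) with the constraint $J_Z\le R_h$ relaxed to $J_Z\le R_h+\epsilon$. The functions are continuous and the constraint set is compact, so $\epsilon\to0$ completes the converse.

*Achievability.* We need the two-layer soft-covering lemma (cf. [17], [18]), and include its short proof.

**Lemma 2.** *Let $(U,X,Z)$ be jointly Gaussian with $I(UX;Z)<\infty$. Draw $L_1$ i.i.d. sequences $U^n$ and, for each of them, $L_2$ conditionally i.i.d. sequences $X^n$, where $n^{-1}\log L_i\to R_i$. Let $q(z^n)$ be the average of $p(z^n|U^n,X^n)$ over this codebook. If $R_1>I(U;Z)$ and $R_1+R_2>I(UX;Z)$, then $\mathbb E\int|q(z^n)-p(z^n)|\,dz^n$ decays exponentially in $n$.*

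*Proof.* Put $\gamma_1=e^{n(I(U;Z)+\eta)}$ and $\gamma_2=e^{n(I(UX;Z)+\eta)}$ with $\eta>0$ small. Let $\mathcal A$ be the set of triples with $p(z^n|u^n)\le\gamma_1p(z^n)$ and $p(z^n|u^n,x^n)\le\gamma_2p(z^n)$. By the Chernoff bound, $\Pr\{\mathcal A^c\}$ is exponentially small.

Let $q_1$ be $q$ with each summand multiplied by the indicator of $\mathcal A$. Both $q-q_1$ and $p-\mathbb Eq_1$ are non-negative and have expected mass $\Pr\{\mathcal A^c\}$. Conditioning on the sequences $U^n$ and using the law of total variance,

$$\operatorname{Var}q_1(z^n)\le p(z^n)^2\Big(\frac{\gamma_1}{L_1}+\frac{\gamma_2}{L_1L_2}\Big).$$

The expected distance is thus at most $2\Pr\{\mathcal A^c\}+\sqrt{\gamma_1/L_1+\gamma_2/(L_1L_2)}$. ∎

The next lemma describes the signalling used in Theorems 1-3.

**Lemma 3.** *Fix $0\le a<\sqrt P$, $0\le\rho<1$ and non-negative rates $R_J\le R_C\le R_h$, $R_L$ and $R_M$. Let*

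- *$R_{\rm in}=R_L$ for a cognizant helper, and $R_{\rm in}=R_M+R_L$ for an oblivious one;*
- *$R_{\rm all}=R_M+R_L+R_C$ for Tx help, and $R_{\rm all}=R_M+R_L$ for joint Tx/Rx help.*

*If*

$$R_J>I_W,\quad R_C>J_Z,\quad R_C+R_L>I_Z,\quad R_{\rm in}<I_Y-J_Y,\quad R_{\rm all}<I_Y, \tag{16}$$

*then $R_h-R_J+R_M$ is achievable with secure help, and the leakage tends to zero.*

*Proof.* The inequalities are strict, so we may use the model (5) with a power slightly below $P$. We use $n+1$ symbols and split the message as $M=(A,m)$.

*Phase 1* is a one-sample version of flash signalling [9], [10], at time $0$. Let $L$ be the number of pairs $(k,k')$, where $k$ has rate $R_C-R_J$ and $k'$ has rate $R_h-R_C$. Identify these pairs with $\{0,\dots,L-1\}$, and let $A$ be uniform on this set.

Put $\delta=e^{-n}$ and let $\xi$ be the fractional part of $W_0/\delta$. Write $L\xi=K+\zeta$, with $K=(k,k')$ an integer and $\zeta\in[0,1)$. The helper sends $K$, and the Tx transmits

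$$X_0=\delta\,\big((A-K)\bmod L\big)/L .$$

The fractional part of $Y_0/\delta$ is then $(A+\zeta)/L$, so the Rx recovers $A$ without error.

*Phase 2* occupies times $1,\dots,n$. The message part $m$ has rate $R_M$, the Tx draws a private uniform index $l$ of rate $R_L$, and $j$ is an index of rate $R_J$. Let $b=(j,k)$ for an oblivious helper and $b=(m,j,k)$ for a cognizant one. Draw independent Gaussian sequences $U^n(b)$ and $X'^n(b,m,l)$ according to (5).

The helper selects $j$ with probability proportional to $p(W^n|U^n(b))$, which is the likelihood encoder of [19]. It uses $\zeta$ as its source of randomness, so $T=(K,j)$ is a deterministic function of what it observes. This help has rate at most $R_h$. The Tx sends

$$X^n=aU^n(b)+X'^n(b,m,l),$$

or the zero sequence if this has energy above $nP$. The power constraint thus holds for large $n$.

*An ideal experiment.* We make three changes. Each alters the joint law of the indices, $Y^n$, $Z_0$ and $Z^n$ by an exponentially small amount in total variation, on average over the codebook.

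1. Let $\bar W=W_0-\delta\xi$. Then $Z_0$ differs from $\bar W+V_0$ by a shift of at most $2\delta$ that does not depend on $V_0$. Removing this shift costs $O(\delta)$. The standard Gaussian density is within $\delta$ in $L^1$ of its averages over the cells of length $\delta$, so making $\xi$ uniform and independent of $\bar W$ also costs $O(\delta)$. Now $k$ and $\zeta$ are uniform and independent, and $A$, $Z_0$ and the Phase 2 variables are mutually independent.

2. Draw $j$ uniformly, and then put $W^n=\rho U^n(b)+\sqrt{1-\rho^2}\,G^n$. The conditional law of $j$ given $(m,k,W^n)$ is unchanged. Since $R_J>I_W$, Lemma 2 with a single layer shows that the law of $W^n$ given $(m,k)$ changes by an exponentially small amount.

3. Drop the energy check, which now fails with exponentially small probability.

In the resulting experiment the indices $(m,l,j,k)$ are uniform and independent. Averaged over the codebook, the transmitted and received sequences are i.i.d. according to (5).

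*Reliability.* Among the tuples $(m,l,j,k)$ consistent with its help, if any, the Rx looks for the unique one whose codeword satisfies

$$\log\frac{p(Y^n|U^n,X^n)}{p(Y^n)}>n(I_Y-\eta),\qquad \log\frac{p(Y^n|U^n,X^n)}{p(Y^n|U^n)}>n(I_Y-J_Y-\eta).$$

The true tuple passes by the law of large numbers. There are at most $e^{nR_{\rm all}}$ tuples with a different $b$. Their codewords are independent of $Y^n$, so each passes with probability at most $e^{-n(I_Y-\eta)}$. There are at most $e^{nR_{\rm in}}$ wrong tuples with the same $b$. Their codewords are independent of $Y^n$ given $U^n(b)$, so each passes with probability at most $e^{-n(I_Y-J_Y-\eta)}$. By (16), the error probability vanishes for small $\eta$.

*Secrecy.* Given $m$, the law of $Z^n$ is the mixture in Lemma 2 with $R_1=R_C$ and $R_2=R_L$. By (16), it is exponentially close, on average, to a law that does not depend on $m$.

Hence there are codebooks for which, in the actual experiment, the error probability vanishes and the law of $(M,(Z_0,Z^n))$ is within an exponentially small total variation $\tau$ of the product of its marginals. Fano's inequality, applied to a maximal coupling of these two laws, gives

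$$I(M;Z_0Z^n)\le\tau H(M)-\tau\log\tau-(1-\tau)\log(1-\tau)\to0 .$$

The message rate tends to $R_h-R_J+R_M$. ∎

We can now prove the achievability of (6). Multiplying $(a,\rho)$ by a factor slightly below one makes all constraints strict, so we may assume $a<\sqrt P$ and $\mu=\max(I_W,J_Z)<R_h$. For small $\eta>0$, choose

$$R_J=I_W+\eta,\quad R_C=\mu+\eta,\quad R_L=[I_Z-\mu]^+,\quad R_M=I_Y-\max(I_Z,\mu)-2\eta. \tag{17}$$

Then $R_C+R_L=\max(I_Z,\mu)+\eta$ and $R_{\rm all}=I_Y-\eta$. Since $\Lambda>1-\rho^2$, we also have $R_L\le I_Z-J_Z<I_Y-J_Y$. Thus (16) holds. As $\max(I_Z,\mu)=\max(I_Z,I_W)$, the achieved rate is $R_h+\frac12\log\Omega-\max(I_Z,I_W)-3\eta$. ∎

The constraint $J_Z\le R_h$ has a simple meaning. Only the part $aU$ of the signal is known to the helper, so only this part can be aligned with the noise. It contains none of the Tx's private randomness, and must be hidden from the Ev by the help alone.

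The gain over (1) need not be small compared with $R_h$. Choose $(a,\rho)$ with $I_W=J_Z=R_h$ and let $R_h\to0$. Then $\rho^2\sim2R_h$ and $(a+\rho)^2\sim2(1+P+N)R_h$, and expanding $B$ gives

$$\liminf_{R_h\to0}\frac{C_s^{\rm cog}-C_{s0}}{R_h}\ge1+\frac{2N\,(\sqrt{1+P+N}-1)}{(1+P)(1+P+N)}-\frac1{1+N}.$$

The right side is unbounded in $N$, whereas the slope in (1) is always one.

**Corollary 1.** *Without an Ev, the capacity of the Gaussian channel with Tx help from a cognizant helper is given by (3). The maximum is attained at*

$$\rho=\min\Big\{\sqrt{1-e^{-2R_h}},\ \frac{\sqrt{(1+P)^2+12P}-(1+P)}{6\sqrt P}\Big\}.$$

*Proof.* The bound (15) does not use secrecy, and $r^2\le\rho^2\le1-e^{-2R_h}$ there. This is the converse. For achievability, take $a=\sqrt P$ in Theorem 1 and let $N\to\infty$, so that $I_Z,J_Z\to0$. The objective in (3) is concave in $\rho$, and its derivative vanishes when $3\sqrt P\rho^2+(1+P)\rho=\sqrt P$. ∎

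Thus the capacity lies strictly between $C_0+R_h$ and (2). In contrast to the oblivious case [9], giving the same help to the Rx increases it.

## III. The Degraded WTC with Secure Tx Help: Oblivious Helper

We now return to the helper of [11], who sees only the noise. Let $\mathcal F$ be the set of $(a,\rho)$ with $I_W\le R_h$ and $J_Y\le R_h$, and define

$$\overline C=R_h+\max_{\mathcal F}\Big\{\tfrac12\log\Omega-\max(I_Z,J_Y)\Big\}=R_h+\max_{\mathcal F}\,\min\Big\{B,\tfrac12\log\Lambda\Big\},$$

$$\underline C=R_h+\max_{\mathcal F}\Big\{\tfrac12\log\Omega-\max(I_Z,J_Y,I_W)\Big\}.$$

**Theorem 2.** *The secrecy capacity $C_s^{\rm obl}$ of the degraded Gaussian WTC with secure Tx help from an oblivious helper satisfies*

$$C_{s0}+R_h<\underline C\le C_s^{\rm obl}\le\overline C\le C_{s0}+R_h+C_2/2. \tag{18}$$

*Moreover, $C_s^{\rm obl}=\overline C$ whenever at least one of the following holds:*

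$$\text{(a) } R_h\le C_2,\qquad\text{(b) } P\le3/2,\qquad\text{(c) } N(1+N)\le(1+P)^{3/2}.$$

*Proof.*

*Converse.* Now $M$ is independent of $(W^n,T)$, so Steps 1 and 2 of Theorem 1 hold with $\Theta=T$. By (8) and (9),

$$I(M;Y^n)\le I(M;Y^n|T)\le h(Y^n|T)-h(W^n|T)\le nR_h+\frac n2\log\Lambda. \tag{19}$$

If $J_Y(a,\rho)\le R_h$, then $(a,\rho)\in\mathcal F$, and we apply (12) with $\omega=\Omega(a,\rho)$. Otherwise choose $a_1<a$ with $J_Y(a_1,\rho)=R_h$. Then $(a_1,\rho)\in\mathcal F$ and

$$h(Y^n)\le h(Y^n|T)+nR_h\le n\,g\big(e^{2R_h}\Lambda(a_1,\rho)\big)=n\,g\big(\Omega(a_1,\rho)\big).$$

So (12) holds with $\omega=\Omega(a_1,\rho)$, while (19) remains true at $(a_1,\rho)$. In both cases, (7) gives $R_s\le\overline C+2\epsilon$.

*Achievability.* As before, assume $a<\sqrt P$ and that the constraints are strict. Use (17) with $\mu=\max(I_W,J_Y)$. Then $R_C>J_Y\ge J_Z$ and $R_{\rm in}=I_Y-\eta-R_C<I_Y-J_Y$. The other conditions in (16) hold as before, so Lemma 3 achieves $\underline C$.

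*The outer inequalities in (18).* Fix $a>0$ so small that $J_Y(a,0)<\min(R_h,C_2)$. For small $\rho$, the point $(a,\rho)$ is in $\mathcal F$ and the objective of $\underline C$ equals $B$. Now $B(a,0)=C_{s0}$, and

$$\frac{\partial B}{\partial\rho}=\frac{aN}{\Omega(\Omega+N)}-\frac\rho{1-\rho^2+N} \tag{20}$$

is positive at $\rho=0$. This proves the first inequality. The last one follows by averaging the bounds

$$B\le C_{s0}+\frac{a\rho}{1+P},\qquad \tfrac12\log\Lambda\le C_0-\frac{a^2+\rho^2}{2(1+P)}.$$

*Equality.* Let $(a,\rho)$ attain $\overline C$. If $I_W\le\max(I_Z,J_Y)$ there, then $\underline C=\overline C$. Suppose instead that $I_W>\max(I_Z,J_Y)$. We show that (a), (b) and (c) all fail.

First, $R_h\ge I_W>I_Z\ge C_2$, so (a) fails.

By (18), both $B$ and $\frac12\log\Lambda$ exceed $C_{s0}>0$. Hence $a\rho>0$ and $a^2+\rho^2<P$. If $a<\rho$, a small increase of $a$ with $a\rho$ fixed would raise both $B$ and $\Lambda$ and stay in $\mathcal F$. So $a\ge\rho$, and $P>2\rho^2$. The inequality $I_W>J_Y$ reads $\rho^2/(1-\rho^2)>(a+\rho)^2/\Lambda$, which gives $\Lambda>4(1-\rho^2)$. Since $\Lambda\le1+P-2\rho^2$, we get $P>3-2\rho^2$. Adding the two lower bounds on $P$ shows that (b) fails.

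Finally, decreasing $\rho$ raises $\Lambda$ and stays in $\mathcal F$, so (20) must be non-negative. This gives

$$\rho\le\frac{\sqrt P\,N(1+N)}{(1+P)(1+P+N)} .$$

Under (c), it follows that $\rho^2\le P(1+P)/(1+P+N)^2\le P/(P+N)$. But $I_W>I_Z$ is equivalent to $N\rho^2>(\Omega-1)(1-\rho^2)$, which forces $\rho^2>P/(P+N)$. So (c) fails too. ∎

In particular, the capacity is determined on every channel for $R_h\le C_2$. It is determined at every power and help rate if $N\le3/2$, since (b) or (c) then holds. When (a)-(c) all fail, we do not know the exact capacity, and the bounds differ by less than $C_2/2$.

The next result needs no condition on the parameters.

**Proposition 1.** *For all $P,N,R_h>0$, we have $C_{s0}+R_h<C_s^{\rm obl}<C_s^{\rm cog}$.*

*Proof.* The first inequality is in (18). For the second, let $(a,\rho)$ attain $\overline C$. As shown above, $a\rho>0$ and $a<\sqrt P$, and so $J_Z<J_Y\le R_h$. Increase $a_1$ from $a$, keeping $a_1\rho_1=a\rho$, until $J_Z=R_h$ or $a_1=\sqrt P$. This strictly increases $B$.

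If $J_Z=R_h$ at the end point, the objective in (6) equals $B$ there. Otherwise it is the minimum of $B$ and $\frac12\log[\Omega(1-\rho_1^2)]$. The latter exceeds $\frac12\log\Lambda(a,\rho)$, because

$$\rho_1^2\,\Omega=\frac{a^2\rho^2(1+P+2a\rho)}{P}<\rho^2+a^2+2a\rho=\Omega-\Lambda(a,\rho).$$

In both cases $C_s^{\rm cog}>\overline C$. ∎

## IV. Secure Joint Tx/Rx Help

When the same secure help reaches both ends, it is also a key, and the Rx no longer has to decode it.

**Theorem 3.** *The secrecy capacity of the degraded Gaussian WTC with secure joint Tx/Rx help is*

$$C_s=R_h+\min\{C_0,\ C_{s0}+R_h\} \tag{21}$$

*for an oblivious helper, and*

$$C_s=R_h+\max_{I_W\le R_h,\ J_Z\le R_h}\Big\{\tfrac12\log\Omega-[I_Z-R_h]^+\Big\} \tag{22}$$

*for a cognizant helper.*

*Proof.*

*Converse.* In place of (7), we have

$$nR_s\le I(M;Y^nT)+n\epsilon,\qquad nR_s\le I(M;Y^nT|Z^n)+2n\epsilon. \tag{23}$$

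The entropy power inequality also holds conditionally on $T$, by Jensen's inequality. So Step 2 of Theorem 1 can be repeated given $T$, for either helper. It shows that $h(Z^n|T)\le n\,g(\omega+N)$ implies

$$I(M;Y^n|Z^nT)\le nR_h+\frac n2\log\frac{\omega(1+N)}{\omega+N}. \tag{24}$$

For an oblivious helper, $I(M;Y^nT)=I(M;Y^n|T)\le n(R_h+C_0)$ by (19). By (9) with $\Theta=T$, we may take $\omega=1+P$ in (24). Hence

$$I(M;Y^nT|Z^n)\le H(T)+I(M;Y^n|Z^nT)\le n(2R_h+C_{s0}),$$

which proves the converse of (21).

For a cognizant helper, we have as in [13]

$$\begin{aligned}I(M;Y^nT)&\le I(M;T)+h(Y^n)-h(W^n|\Theta)\\&=I(MW^n;T)+h(Y^n)-h(W^n)\le nR_h+\frac n2\log\Omega(a,\rho).\end{aligned} \tag{25}$$

Step 3 of Theorem 1 does not involve the decoder, so it provides the point $(a_1,\rho_1)$. By (14),

$$I(M;Y^nT|Z^n)\le I(M;Y^n|Z^n)+H(T)\le2nR_h+nB(a_1,\rho_1). \tag{26}$$

The objective in (22) equals $\min\{\frac12\log\Omega,\ R_h+B\}$. In case (i), $I_Z\ge R_h$, so the second term is the smaller one and (26) suffices. In case (ii), $\Omega(a_1,\rho_1)=\Omega(a,\rho)$, so (25) and (26) give both terms. Use (23) and let $\epsilon\to0$.

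*Achievability.* With the constraints strict and $a<\sqrt P$, apply Lemma 3 with

$$R_J=I_W+\eta,\quad R_C=R_h,\quad R_L=[I_Z-R_h]^++\eta,\quad R_M=I_Y-R_L-\eta .$$

For a cognizant helper, $R_L\le I_Z-J_Z+\eta<I_Y-J_Y$ for small $\eta$. Thus (16) holds and (22) is achieved. For an oblivious helper, take $a=\rho=0$. Then $J_Y=0$, so (16) holds again, and the rate tends to $R_h+C_0-[C_2-R_h]^+$, which is (21). ∎

By (21), each bit of secure joint help is worth two secret bits as long as $R_h\le C_2$. Since $I_Z$ is bounded, (22) equals the no-Ev capacity (2) for all large $R_h$.

As an example, let $P=1$, $N=3$ and $R_h=1/2$ bit. Numerical evaluation gives the following secrecy capacities, in bits. The first row is from [11] and Theorem 4 below.

| Help | Oblivious helper | Cognizant helper |
|---|---|---|
| Non-secure | 0.839 | 0.839 |
| Secure, Tx only | 0.878 | 0.955 |
| Secure, joint Tx/Rx | 1.000 | 1.386 |

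## V. The Degraded WTC with Non-Secure Help

If the Ev knows $T$, the helper and the Tx share no secret apart from the message itself. The helper then gains nothing from knowing the message.

**Theorem 4.** *With non-secure Tx help or joint Tx/Rx help from a cognizant helper, the secrecy capacity of the degraded Gaussian WTC is $C_{s0}+R_h$.*

*Proof.*

*Converse.* Reliability and $I(M;Z^nT)\le n\epsilon$ give $nR_s\le I(M;Y^n|Z^nT)+2n\epsilon$. By secrecy and (9),

$$h(Z^n|T)=h(Z^n|\Theta)+I(M;Z^n|T)\le n\,g(1+P+N)+n\epsilon .$$

Thus (24) holds with $\omega=e^{2\epsilon}(1+P+N)-N$. Letting $\epsilon\to0$ gives $R_s\le C_{s0}+R_h$.

*Achievability.* This rate is achieved with non-secure Tx help from an oblivious helper [11, Theorem 4]. ∎

## VI. The Reversely-Degraded WTC with Tx Help

Now let $Z_i=X_i+V_i$ and $Y_i=Z_i+\Delta W_i$. Here $V^n$ and $\Delta W^n$ are independent i.i.d. Gaussian sequences with positive variances, and the helper observes $W^n=V^n+\Delta W^n$.

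**Proposition 2.** *The secrecy capacity of the reversely-degraded Gaussian WTC with Tx help is $R_h$, whether or not the help is secure and whether or not the helper knows the message.*

*Proof.*

*Converse.* It suffices to consider secure help from a cognizant helper. We adapt the argument given for non-secure help in [11]. We have $h(Y^n|Z^n)\le h(\Delta W^n)$. Since $X^n$ is independent of the noises given $(M,T)$,

$$h(Y^n|Z^nM)\ge h(\Delta W^n|V^nMT)=h(\Delta W^n)-I(\Delta W^n;T|V^nM)\ge h(\Delta W^n)-nR_h .$$

Hence $I(M;Y^n|Z^n)\le nR_h$, and (7) applies.

*Achievability.* The rate $R_h$ is achieved with non-secure Tx help from an oblivious helper [11, Theorem 5]. ∎

## VII. Conclusion

On the degraded Gaussian WTC, the rule that Tx help adds exactly its rate to the secrecy capacity holds when the help is public, even if the helper knows the message. It fails whenever the help is secure, because the help can then be used both to cancel noise and to hide a signal component aligned with the noise. With secure help, the secrecy capacity was established for a cognizant helper and for joint Tx/Rx help at all parameters. It was also established for an oblivious helper assisting the Tx alone under any of conditions (a)-(c) of Theorem 2. The same converse gives the capacity of the Gaussian channel whose cognizant helper assists the encoder only.

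Three cases are not settled here: the oblivious helper when (a)-(c) all fail, causal secure help, and secure Tx help with an arbitrary correlation between the Rx and Ev noises.
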